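\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\begin{document}

\title[Commuting Killing tensors]
{Commuting Killing tensors and algebraic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An analytic metric in dimension $n\geq3$ with $n$ commuting Killing tensors of
arbitrary rank, independent outside complex codimension two, is shown to be
locally algebraic up to finitely many functions of one or two variables. For
$n\geq4$, if the tensors are generic at a single point, then no such functions
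are needed.
\end{abstract}

\maketitle
\section{Introduction}
A symmetric tensor of rank $d$ on a Riemannian manifold $M$ may be regarded as
a function $K^{ab\cdots c}p_ap_b\cdots p_c$ on $T^*M$. It is a {\em Killing
tensor\/} when this function Poisson commutes with $g^{ab}p_ap_b$. By an {\em
integrable system\/} on a manifold of dimension~$n$ we shall mean functionally
independent Killing tensors $F_1,\ldots,F_n$, of any ranks $d_1,\ldots,d_n$,
such that
\begin{equation}\label{commute}
F_1=g^{ab}p_ap_b\quad\mbox{and}\quad\{F_i,F_j\}=0\enskip\mbox{for all }i,j.
\end{equation}

On symmetric spaces the Killing tensors are now understood. Eastwood~\cite{E}
determined them on ${\mathbb{CP}}_n$, where they are generated by the Killing
fields. Further generators may be needed on other spaces~\cite{DN,MN}, and
Jentsch~\cite{J} has identified the whole algebra, for compact type, as the
normalisation of the part generated by the Killing fields. In these results the
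metric is algebraic from the outset. This article concerns the opposite
problem, in which the metric is unknown: {\em which metrics carry an integrable
system?\/}

A generic metric has no non-trivial Killing tensors, even locally~\cite{KM}.
For tensors of rank~$2$ that also commute as endomorphisms, there is the theory
of St\"ackel and Eisenhart~\cite{Eis2} and its non-diagonal
extension~\cite{BKM}. On surfaces, (\ref{commute}) is a system of hydrodynamic
type~\cite{BM}, and Matveev~\cite{M} has investigated whether a third integral
forces the metric to be analytic. For $n\geq3$ and arbitrary ranks, I know of
no general description. The familiar examples, however, are mostly assembled
from two sorts of ingredient:
\begin{itemize}
\item separated variables, which bring arbitrary functions with them,
\item algebraic constructions, such as those of Mishchenko-Fomenko~\cite{MF} or
Hitchin~\cite{H}.
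\end{itemize}
We shall see that the equations (\ref{commute}) themselves force a division of
this kind.

Three definitions are needed. Firstly, in local coordinates form the
$n\times n$ matrices
$$J=\Big(\frac{\partial F_i}{\partial p_a}\Big)\quad\mbox{and}\quad
A=\Big(\frac{\partial F_i}{\partial x^a}\Big),$$
with rows indexed by~$i$. Call $x\in M$ {\em ordinary\/} if, as polynomials
in~$p$, the determinant of $J$ is non-zero and the maximal minors of $(A\;J)$
have no common factor. Call the system {\em reduced\/} if it has an ordinary
point. For an analytic system the condition on $\det J$ is automatic at a
general point (see~\S\ref{coordinates}). So we are asking only that
$dF_1\wedge\cdots\wedge dF_n$ should not vanish along a complex hypersurface in
every cotangent space, as it would if $F_2$ were replaced by $F_2{}^2$
or~$F_1F_2$.

Secondly, let $f_1,\ldots,f_s$ be germs of holomorphic functions. Analytic
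functions $u_1(y),\ldots,u_m(y)$ will be called {\em algebraic over\/}
$f_1,\ldots,f_s$ if they are among the components of a holomorphic solution
$u(y)\in\C^N$ of $N$ equations, with invertible Jacobian in~$u$, each of which
is either
\begin{itemize}
\item a polynomial equation in $y$ and $u$, or
\item an equation $z=f_\nu(z',\ldots,z'')$ between components of $(y,u)$.
\end{itemize}
When $s=0$, these are algebraic functions in the usual sense.

Thirdly, a hypersurface in the complexification of an analytic Riemannian
manifold will be called {\em ruled\/} if, at a general point, the tangent
vectors to the geodesics that it contains fill a cone of codimension at most
one in its tangent space. Quadrics in Euclidean space are ruled. So is any
hypersurface swept out by totally geodesic submanifolds of codimension two.

\begin{thm}\label{main}
Let $F_1,\ldots,F_n$ be a reduced analytic integrable system on a connected
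manifold of dimension $n\geq3$. Near each point of a dense open subset, there
are analytic coordinates in which the components of the metric and of all the
$F_i$ are algebraic over finitely many functions of one or two variables.
Moreover, in the complexification,
\begin{itemize}
\item the argument of each function of one variable has ruled level sets,
\item the arguments of each function of two variables have totally geodesic
common level sets,
\end{itemize}
and at most $\sum d_i(d_i-1)$ distinct foliations arise in this way.
\end{thm}

This is a severe restriction. For equations of a given shape, the $k$-jet of
the solution depends on $O(k^2)$ parameters, whereas $k$-jets of metrics modulo
diffeomorphism require of the order of~$k^n$. The theorem also says where any
transcendental function must sit, in terms that make no mention of the ranks.

\begin{cor} Suppose, in addition, that the complexified metric has no local
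foliation by ruled hypersurfaces. Then the metric and the $F_i$ are algebraic
in these coordinates.
\end{cor}

When the $F_i$ are algebraic, Jacobi's method yields the geodesics by inverting
abelian integrals. The foliations can also be excluded by inspecting just one
point, and then analyticity need not be assumed.

\begin{thm}\label{pointwise}
Let $x$ be an ordinary point of a smooth integrable system, $n\geq3$, and
suppose that at $x$
\begin{equation}\label{codim_three}
\{p\in\C^n\mid J(p)\xi=0\}\enskip\mbox{has codimension at least $3$, for all }
\xi\in\C^n\setminus\{0\}.
\end{equation}
Then the system is analytic in suitable coordinates on a neighbourhood of~$x$.
On a dense open subset of this neighbourhood, the metric and the $F_i$ are
algebraic in suitable local coordinates.
\end{thm}

\begin{cor}\label{generic}
Fix $n\geq4$ and ranks $d_i\geq2$. There is a non-empty Zariski open set of
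$n$-tuples of forms of these degrees with the following property. If the value
of a smooth integrable system at a point $x$ lies in this set, then the
conclusions of Theorem~\ref{pointwise} hold, whether or not the system is
reduced.
\end{cor}

There is also a consequence for mechanical systems with two degrees of freedom.
Let $F$ be a first integral of $H=g^{ab}p_ap_b+V$ on a surface, polynomial of
any degree in the momenta. Write $\hat H$ and $\hat F$ for their
homogenisations by an extra momentum~$p_0$.

\begin{cor}\label{potential}
Suppose that these data are analytic on a connected surface, that $V$ is not
constant, and that $\hat H,\hat F,p_0$ is reduced. Then, in suitable
coordinates near each point of a dense open subset, $g^{ab}$ and $V$ are
algebraic over finitely many functions of one variable.
\end{cor}

The proof runs as follows. As in the work of Ax~\cite{Ax}, algebraic relations
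between functions are detected by the derivations of the field that they
generate. Here, such a derivation is an infinitesimal deformation of the
integrable system. In \S\ref{transport} we find that, unless it disturbs the
functions that are constant along certain foliations, it is formally trivial at
the general points of the complex critical set of $(F_1,\ldots,F_n)$. In
\S\ref{trivial} a depth argument shows that it is then trivial altogether. That
singularities control Lagrangian deformations is familiar from Sevenheck and
van Straten~\cite{SvS} and Garay~\cite{G}, and the discriminant plays a related
r\^ole for Hitchin systems in~\cite{HR}.

\section{Hamilton-Jacobi coordinates}\label{coordinates}
Write $\partial_a=\partial/\partial x^a$, regard $F$ as a column vector, and
set
$$X_i\equiv\{F_i,\;\cdot\;\}
=\sum_a\Big(J_{ia}\partial_a-A_{ia}\frac{\partial}{\partial p_a}\Big).$$
The commutation relations (\ref{commute}) read
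\begin{equation}\label{symmetry}AJ^t=JA^t.\end{equation}
Let us note that $\det J$ cannot vanish on an open subset of~$T^*M$. If it did,
some combination $Z=\sum\gamma_iX_i$ would be vertical and non-zero on an open
set. Then $[X_1,Z]=\sum(X_1\gamma_i)X_i$ would be symplectically orthogonal
to~$Z$, whereas their symplectic product is $\pm2g^{ab}Z_aZ_b$.

Let $e_1,\ldots,e_n$ denote the standard basis of $\C^n$.
\begin{prop}\label{HJ}
Near any point at which $\det J$ is a non-zero polynomial, there are
coordinates such that, for each~$c$, the vector $F(x,e_c)$ is constant and the
matrix $J(x,e_c)$ is invertible.
\end{prop}
\begin{proof} Choose a basis of real covectors at each of which $J$ is
invertible. Near the $c^{\mathrm{th}}$ of these, the level set of $F$ through
it is the graph of a $1$-form. This form is closed by~(\ref{symmetry}). Write
it as~$dx^c$.
\end{proof}
We shall always use such coordinates. Thus $A(e_c)=0$ and, for a column $b(p)$
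of {\em linear\/} forms,
\begin{equation}\label{gauge}
(Jb)(e_c)=0\enskip\mbox{for all }c\quad\Longrightarrow\quad b=0.
\end{equation}

Until the end of \S\ref{equations}, the system is analytic and reduced. Having
a common factor is a Zariski closed condition on forms of given degrees, so the
ordinary points are open and dense. We work on a complex polydisc about one of
them. Let $\F$ be the algebraic closure of the field generated over $\C$ by the
coefficients of the $F_i$ and all their partial derivatives. The $\partial_a$
extend uniquely to commuting derivations of~$\F$. Finitely many elements of
$\F$ may always be realised as holomorphic functions, compatibly with
the~$\partial_a$, near any point outside a proper analytic subset. In
particular, an element with zero gradient lies in~$\C$.

All derivations will be $\C$-linear. A derivation of $\F$ of the form
$a^b\partial_b$, with $a^b\in\F$, will be called a {\em vector field\/}.
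Derivations of $\F$ act coefficientwise on
$$S\equiv\F[p_1,\ldots,p_n].$$
For any field $K\supseteq\C$, we write $\Omega_K$ for its K\"ahler
differentials over~$\C$, so that the derivations of $K$ form the dual space. We
shall freely use that derivations extend to larger fields and that the
differentials of a transcendence basis form a basis of~$\Omega_K$. Beware that,
from now on, $d$ is the K\"ahler differential: $d(e^x)$ and $dx$ are linearly
independent.

\section{The critical cone}\label{cone}
Let $I\subset S$ be the homogeneous ideal generated by the maximal minors of
$(A\;J)$. Since the system is reduced, $I$ has height at least two. Let
$$Q\equiv S^n/(AS^n+JS^n).$$
We grade $Q$ by placing its $i^{\mathrm{th}}$ generator in degree~$-d_i$. The
columns of $A$ then have degree~$0$ and those of $J$ have degree~$-1$.

\begin{prop}\label{resolution}
There is an exact sequence
\begin{equation}\label{complex}
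0\to S^n\xrightarrow{\,\gamma\,\mapsto\,(J^t\gamma,\,-A^t\gamma)\,}
S^n\oplus S^n\xrightarrow{\,(\alpha,\beta)\,\mapsto\,A\alpha+J\beta\,}
S^n\to Q\to0.
\end{equation}
Moreover, $\Ext^1_S(Q,S)=0$ and $\Ext^2_S(Q,S)\cong Q$. The associated primes
of $Q$ are the minimal primes of~$I$. They all have height two and there are at
most $\sum d_i(d_i-1)$ of them.
\end{prop}
\begin{proof} It is a complex by~(\ref{symmetry}). Both maps between free
modules have rank $n$ and have $I$ as their ideal of maximal minors. Since $I$
has depth at least two, exactness follows from the Buchsbaum-Eisenbud
criterion~\cite{BE}. The resolution is isomorphic to its dual, which gives the
$\Ext$ modules. By the Auslander-Buchsbaum formula, an associated prime of a
module of projective dimension two has height at most two. It also
contains~$I$, so it has height exactly two. Finally, the Hilbert series of $Q$
is $P(t)/(1-t)^n$, where
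$$\textstyle P(t)=\sum t^{-d_i}-n-nt^{-1}+\sum t^{d_i-1}.$$
Hence $Q$ has multiplicity $P''(1)/2=\sum d_i(d_i-1)$, which bounds the number
of components of its support.
\end{proof}
Let us call these primes {\em critical\/}. An element of $Q$ that vanishes in
$Q_\pp$ for each critical prime $\pp$ is zero.

If $\partial$ is any of the $2n$ derivations $\partial_a$ or
$\partial/\partial p_a$, then $X_i\partial F=[X_i,\partial]F$ is an $S$-linear
combination of the columns of $(A\;J)$. Therefore $X_i$ preserves~$I$. In
characteristic zero, a derivation that preserves an ideal preserves its minimal
primes~\cite{S}. So, for each critical prime~$\pp$, the $X_i$ act on the field
of fractions $\E$ of~$S/\pp$. Set
$$\E_0\equiv\{f\in\E\mid X_if=0\enskip\forall i\}\quad\mbox{and}\quad
k_\pp\equiv\F\cap\E_0
=\Big\{t\in\F\Bigm|\sum_aJ_{ia}\partial_at\in\pp\enskip\forall i\Big\}.$$
Choose $t^1,\ldots,t^\rho\in k_\pp$ whose gradients form a basis for the
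$\F$-span of the gradients of the elements of~$k_\pp$.

\begin{prop}\label{foliations}
We have $\rho\leq2$. If $\rho=1$, the level sets of $t^1$ are ruled. If
$\rho=2$, the common level sets of $t^1$ and $t^2$ are totally geodesic.
\end{prop}
\begin{proof} The linear forms $X_1t^l=2g^{ab}p_a\partial_bt^l$ are independent
and lie in~$\pp$, which has height two. Hence $\rho\leq2$. Near a general
point, $\pp$ defines a family of cones of codimension two in the cotangent
spaces. This family is invariant under the geodesic flow, since $X_1$
preserves~$\pp$, and the $t^l$ are constant along the corresponding geodesics.
If $\rho=1$, each cone is a hypersurface in the tangent space to a level set.
If $\rho=2$, it is the whole of this tangent space.
\end{proof}

Each $\phi\in k_\pp$ is locally a holomorphic function of
$t^1,\ldots,t^\rho$. Its partial derivatives $\phi_l$ are determined by
$\partial_a\phi=\sum\phi_l\,\partial_at^l$, so they lie in~$\F$. Being
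functions of the~$t^l$, they lie in~$k_\pp$. Set
\begin{equation}\label{contact_forms}
\textstyle w_\phi\equiv d\phi-\sum_l\phi_l\,dt^l\in\Omega_\F.
\end{equation}
Call a derivation $\delta$ of $\F$ {\em admissible\/} if it annihilates all of
these forms, for all critical primes. It is equivalent to say that on each
$k_\pp$ it agrees with some vector field, which may depend on~$\pp$.

\begin{prop}\label{brackets}
If $\delta$ is admissible, so is $[\delta,\partial_a]$.
\end{prop}
\begin{proof} Fix $\pp$. The bracket of two vector fields is a vector field, so
we may subtract one from $\delta$ and suppose that $\delta$ vanishes
on~$k_\pp$. For $\phi\in k_\pp$ we then have
$[\delta,\partial_a]\phi=\delta(\sum\phi_l\,\partial_at^l)
=\sum\phi_l\,[\delta,\partial_a]t^l$, as required.
\end{proof}

The next two sections prove the following algebraic form of
Theorem~\ref{main}.
\begin{thm}\label{derivations}
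Every admissible derivation of\/ $\F$ is a vector field.
\end{thm}

\section{Invariants of the singularities}\label{transport}
We begin with a fact about fields. It is a version of the principle that two
algebraic equivalence relations generate an algebraic one
(cf.~\cite{AR,C}). For a subfield $k\subset\U$, write $\U\,dk$ for the
$\U$-span of $\Omega_k$ in~$\Omega_\U$.

\begin{prop}\label{join}
Let $K_1,K_2\supseteq\C$ be algebraically closed subfields of an algebraically
closed field\/~$\U$, which has infinite transcendence degree over $K_1K_2$.
Suppose that a subspace $W\subseteq\Omega_\U$ is spanned by elements of
$\Omega_{K_1}$ and also by elements of\/~$\Omega_{K_2}$. Then
$W\subseteq\U\,dk$, where $k=K_1\cap K_2$.
\end{prop}
\begin{proof} Let $\Gamma$ be the group generated by the automorphisms of $\U$
over $K_1$ and those over~$K_2$. It fixes $k$ pointwise, acts semilinearly
on~$\Omega_\U$, and preserves~$W$. Let $w\in W\cap\Omega_{K_1}$ and choose a
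finite tuple $a$ such that $w\in\Omega_{\C(a)}$. Let $L$ be the algebraic
closure of~$K_1K_2$. Choose $\sigma\in\Gamma$ so that $c=\sigma a$ has the
largest possible transcendence degree over~$L$.

For $i=1,2$, some automorphism $\sigma_i$ of $\U$ over $K_i$ takes $c$ to a
tuple that is independent of $L$ over~$K_i$. By maximality,
$$\trdeg(c/K_i)=\trdeg(\sigma_ic/L)\leq\trdeg(c/L),$$
and so equality holds. This says that the Zariski closure of $c$ over $L$ is
defined over~$K_i$. Its smallest field of definition therefore lies in~$k$.
Hence $c$ is independent of $K_1$ over~$k$, and
$$\sigma w\in\U\,dK_1\cap\U\,d(k(c))=\U\,dk.$$
Applying $\sigma^{-1}$ gives $w\in\U\,dk$.
\end{proof}

For the rest of this section, fix a critical prime $\pp$ and an admissible
derivation~$\delta$.

\begin{prop}\label{extension}
There is a derivation $D$ of\/ $\E$ that vanishes on $\E_0$ and whose
restriction to $\F$ is $\delta+a^b\partial_b$ for some $a^b\in\E$.
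\end{prop}
\begin{proof} Let $\mathcal{V}$ be the space of derivations of $\E$ whose
restriction to $\F$ is an $\E$-linear combination of the~$\partial_b$. It is
finite-dimensional over~$\E$ and closed under brackets. It contains the $X_i$
and all derivations of $\E$ over~$\F$. Let
$$W\equiv\{w\in\E\,d\E_0\mid w(Z)=0\enskip\forall Z\in\mathcal{V}\}.$$
We shall check that $W$ is spanned by elements of $\Omega_{\E_0}$ and also by
elements of~$\Omega_\F$. Notice that, if $w$ annihilates~$\mathcal{V}$, then so
does its Lie derivative ${\mathcal{L}}_Zw$ for any $Z\in\mathcal{V}$.

Choose $f_1,\ldots,f_m\in\E_0$ so that the restrictions of the $df_j$ to
$\mathcal{V}$ form a basis for the restrictions of~$\E\,d\E_0$. For each
$f\in\E_0$ there are unique $c_j\in\E$ such that
$$\textstyle\omega_f\equiv df-\sum c_j\,df_j$$
annihilates~$\mathcal{V}$, and these forms span~$W$. Now
${\mathcal{L}}_{X_i}\omega_f=-\sum(X_ic_j)\,df_j$ also
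annihilates~$\mathcal{V}$. It follows that $X_ic_j=0$. Thus $c_j\in\E_0$ and
$\omega_f\in\Omega_{\E_0}$.

For $Z\in\mathcal{V}$ we have $Zf=\sum c_jZf_j$ and hence
$$\textstyle{\mathcal{L}}_Z\omega_f=\sum(Zf_j)\,dc_j-\sum(Zc_j)\,df_j
\in\E\,d\E_0.$$
Therefore ${\mathcal{L}}_Z$ preserves~$W$. Apply this to the derivations $Z$ of
$\E$ over~$\F$. They annihilate~$W$, so $W\subseteq\E\otimes_\F\Omega_\F$,
where ${\mathcal{L}}_Z$ acts as $Z\otimes1$. Since $\F$ is algebraically
closed, it is their common field of constants. A subspace preserved by all of
these operators is spanned by elements of~$\Omega_\F$. Indeed, in a basis
of~$\Omega_\F$, it is spanned by elements of minimal support having one
coefficient equal to~$1$, and $Z\otimes1$ must annihilate any such element.

As $\E_0$ is algebraically closed in~$\E$, its algebraic closure meets $\F$
in~$k_\pp$. Proposition~\ref{join}, applied in a large field containing~$\E$,
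gives $W\subseteq\E\,dk_\pp$. Extend $\delta$ to a derivation $\tilde\delta$
of~$\E$. On $k_\pp$ it agrees with an element of~$\mathcal{V}$, so it
annihilates~$W$. Choose $Z\in\mathcal{V}$ with $Zf_j=\tilde\delta f_j$ for
all~$j$. Then $D=\tilde\delta-Z$ annihilates the $df_j$ and the~$\omega_f$, so
it vanishes on~$\E_0$.
\end{proof}

The field $\E_0$ contains all the formal symplectic invariants of $F$ at the
general point of~$\pp$. To make use of this, let $\bar p\in\E^n$ be the image
of~$p$. For $f\in S$, define elements of $\E[[y,q]]$ by
$$\tau f\equiv\sum_\alpha(\partial^\alpha f)(\bar p+q)\frac{y^\alpha}{\alpha!}
\quad\mbox{and}\quad
\tau_\delta f\equiv
\sum_\alpha(\delta\partial^\alpha f)(\bar p+q)\frac{y^\alpha}{\alpha!}.$$
The Taylor expansion $\tau$ respects Poisson brackets, where $(y,q)$ are
canonical variables.

\begin{prop}\label{hamiltonian}
There is $h\in\E[[y,q]]$ such that $\tau_\delta F=\{h,\tau F\}$.
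\end{prop}
\begin{proof} Let $\mm$ be the ideal generated by $y$ and~$q$, fix~$\ell$, and
set $V=(\C[y,q]/\mm^{\ell+1})^n$. Let $G\subseteq{\mathrm{GL}}(V)$ be the
connected algebraic group generated by ${\mathrm{Sp}}(2n,\C)$ and the unipotent
transformations $\exp\{h,\;\cdot\;\}$ for $h\in\mm^3$. Its Lie algebra
$\mathfrak{g}$ consists of the operators $\{h,\;\cdot\;\}$ for $h\in\mm^2$.

The $\ell$-jet of $\tau F$ is a point $v\in V\otimes\E$. Let $Y\subseteq V$ be
its Zariski closure over~$\C$ and let $\Sigma$ be the closure of~$GY$, which is
irreducible. By Rosenlicht's theorem~\cite{R}, the transcendence degree of the
field of invariant rational functions on $\Sigma$ is the codimension of a
general orbit. Let $\psi_1,\ldots,\psi_m$ be a transcendence basis. On a
$G$-invariant dense open subset, $\Sigma$ is smooth, the $\psi_j$ are regular,
and the common kernel of their differentials is the tangent space to the orbit.
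This subset meets~$GY$, hence~$Y$, and so it contains~$v$. For any derivation
$Z$ of~$\E$, the vector $Zv$ is tangent to $\Sigma$ at~$v$. Consequently,
\begin{equation}\label{orbit}
Zv\in({\mathfrak{g}}\otimes\E)\,v\quad\Longleftrightarrow\quad
Z(\psi_j(v))=0\enskip\mbox{for all }j.
\end{equation}

Write $\tau F_i=\lambda_i+\mu_i$, where $\lambda_i$ has degree at most one and
$\mu_i\in\mm^2$. By the chain rule and~(\ref{commute}), the action of $X_i$ on
the coefficients of $\tau F$ is
$$X_i(\tau F)=\{\lambda_i,\tau F\}=-\{\mu_i,\tau F\}.$$
From (\ref{orbit}) we deduce that $\psi_j(v)\in\E_0$. The derivation $D$ of
Proposition~\ref{extension} therefore annihilates the~$\psi_j(v)$, and
(\ref{orbit}) gives $Dv\in({\mathfrak{g}}\otimes\E)\,v$. On the other hand,
$$D(\tau F)=\tau_\delta F+a^b\frac{\partial(\tau F)}{\partial y^b}
+(D\bar p_b)\frac{\partial(\tau F)}{\partial q_b},$$
and the last two terms are the bracket of a linear function with~$\tau F$. So
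the desired equation can be solved modulo~$\mm^{\ell+1}$. For each~$\ell$, its
solutions $h$ modulo $\mm^{\ell+2}$ form a non-empty finite-dimensional affine
space. An inverse system of such spaces has non-empty limit.
\end{proof}

Let $\hat S\equiv\E[[q]]$, viewed as an $S$-algebra by $p\mapsto\bar p+q$. It
is the completion of $\E[p]$ at a maximal ideal lying over~$\pp$. It is
therefore faithfully flat over~$S_\pp$. We need only the first two terms in $y$
of Proposition~\ref{hamiltonian}.

\begin{cor}\label{local}
The column $\delta F$ vanishes in~$Q_\pp$. If $\delta F=0$, then there is an
$n\times n$ matrix $T$ over $\hat S$ such that the columns of
$$ATJ\quad\mbox{and}\quad\delta A-ATA$$
lie in $J\hat S^n$.
\end{cor}
\begin{proof} Write $h=h_0+h_by^b+\frac12h_{bc}y^by^c+\cdots$, with
coefficients in~$\hat S$. Let $\nabla$ be the gradient in~$q$, and let $\eta$
and $\eta_b$ be the columns $(h_c)$ and~$(h_{bc})$. Comparing terms of order
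zero and one in $y$ gives
\begin{align}
\delta F&=A\nabla h_0-J\eta,\label{order_zero}\\
(\delta A)e_b&=(\partial_bA)\nabla h_0+A\nabla h_b-(\partial_bJ)\eta-J\eta_b.
\label{order_one}
\end{align}
The first assertion follows from (\ref{order_zero}) and faithful flatness.

Now suppose that $\delta F=0$. The sequence (\ref{complex}) remains exact
over~$\hat S$, so there is $\gamma\in\hat S^n$ with
$$\nabla h_0=J^t\gamma\quad\mbox{and}\quad\eta=A^t\gamma.$$
Set $T_{ai}=\partial\gamma_i/\partial q_a$. The Hessian of $h_0$ is $TJ$ plus a
combination of the Hessians of the~$F_i$. Hence $TJ$ is symmetric and,
by~(\ref{symmetry}),
$$ATJ=AJ^tT^t=JA^tT^t.$$
Also $\nabla h_b=TAe_b+(\partial_bJ)^t\gamma$, so that (\ref{order_one})
becomes
$$(\delta A-ATA)e_b
=\big[(\partial_bA)J^t+A(\partial_bJ)^t-(\partial_bJ)A^t\big]\gamma-J\eta_b.$$
Differentiating (\ref{symmetry}) shows that the matrix in square brackets is
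$J(\partial_bA)^t$.
\end{proof}

\section{Admissible derivations are vector fields}\label{trivial}
We now assemble the information from all the critical primes.

\begin{prop}\label{step_one}
If $\delta$ is admissible, then $\delta F=a^b\partial_bF$ for some $a^b\in\F$.
\end{prop}
\begin{proof} By Corollary~\ref{local}, the column $\delta F$ vanishes in $Q$
at every associated prime, and so it vanishes in~$Q$. Since it has degree zero,
$$\delta F=Aa+Jb,$$
where $a\in\F^n$ and $b$ is a column of linear forms. Now $F(e_c)\in\C^n$, so
both $\delta F$ and $A$ vanish at~$e_c$. From (\ref{gauge}) we conclude
that~$b=0$.
\end{proof}

\begin{prop}\label{step_two}
If $\delta$ is admissible and $\delta F=0$, then $\delta A=0$.
\end{prop}
\begin{proof} Let $C=S^n/JS^n$ and let $B\subseteq C$ be the submodule
generated by the columns of~$A$. From (\ref{complex}) there are exact sequences
$$0\to B\to C\to Q\to0\quad\mbox{and}\quad
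0\to S^n\xrightarrow{\,J^t\,}S^n\xrightarrow{\,A\,}B\to0.$$
Since $\delta J=0$, applying $\delta$ to (\ref{symmetry}) gives
$(\delta A)J^t=J(\delta A)^t$. There is, therefore, a well-defined homomorphism
of degree zero
$$\theta:B\to C\quad\mbox{given by}\enskip A\alpha\mapsto(\delta A)\alpha.$$

Corollary~\ref{local} says that, for each critical prime, $AT$ induces a
homomorphism $C\otimes\hat S\to B\otimes\hat S$ that extends~$\theta$. In
particular, the composite of $\theta$ with $C\to Q$ vanishes at every
associated prime of~$Q$, and so $\theta(B)\subseteq B$. The obstruction to
extending $\theta$ to a homomorphism $C\to B$ lies in $\Ext^1_S(Q,B)$. By
faithful flatness, it too vanishes at every critical prime. But the second
exact sequence and Proposition~\ref{resolution} give an injection
$$\Ext^1_S(Q,B)\hookrightarrow\Ext^2_S(Q,S)^n\cong Q^n.$$
Hence the obstruction is zero and $\theta$ extends to $\Theta:C\to B$. Taking a
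homogeneous component, we may suppose that $\Theta$ has degree zero.

Now $C$ is generated in the negative degrees~$-d_i$, whereas $B$ is generated
in degree zero and so vanishes in negative degrees. Therefore $\Theta=0$, and
$\theta=0$. In other words, each column of $\delta A$ is $Jb$ for a column $b$
of linear forms. As $\delta A$ vanishes at every~$e_c$, we conclude
from (\ref{gauge}) that $\delta A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{derivations}]
Let $\mathcal{D}$ be the space of admissible derivations with $\delta F=0$. By
Proposition~\ref{step_one}, it suffices to show that $\mathcal{D}=0$.
Propositions~\ref{brackets} and~\ref{step_two} show that
$[\mathcal{D},\partial_b]\subseteq\mathcal{D}$. From
$$\delta\partial_b\partial^\alpha F
=[\delta,\partial_b]\partial^\alpha F+\partial_b\delta\partial^\alpha F$$
it follows, by induction on $|\alpha|$, that $\mathcal{D}$ annihilates
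every~$\partial^\alpha F$. Since $\F$ is algebraic over the field generated by
their coefficients, $\mathcal{D}=0$.
\end{proof}
Vector fields are admissible, so this proof also shows the following.
\begin{cor}\label{symmetries}
A vector field that annihilates the coefficients of $F$ annihilates\/~$\F$.
\end{cor}

\section{Algebraic equations for the metric}\label{equations}
\begin{proof}[Proof of Theorem~\ref{main}]
Among the coefficients of~$F$, choose a maximal set $y^1,\ldots,y^r$ with
independent gradients. By Corollary~\ref{symmetries}, a vector field that
annihilates the $y^j$ annihilates~$\F$. Near a general point, complete the
$y^j$ to a coordinate system by $n-r$ real linear combinations of the~$x^a$.
Let $u$ be the finite list consisting of
\begin{itemize}
\item the coefficients of $F$, including the $y^j$,
\item the derivatives $\partial_ay^j$,
\item the functions $t^l$ of \S\ref{cone}, for all critical primes.
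\end{itemize}
The components of the $F_i$ in the new coordinates are polynomials in~$u$.

Dually, Theorem~\ref{derivations} says that the forms (\ref{contact_forms})
span the annihilator of the vector fields in~$\Omega_\F$. This annihilator
meets the span of $du$ in a finite-dimensional space, which therefore lies in
the span of finitely many forms $w_{\phi_1},\ldots,w_{\phi_s}$. Any derivation
that annihilates these $s$ forms agrees on $u$ with a vector field. Near a
general point, write
\begin{equation}\label{transcendental}
\phi_\nu=f_\nu(t^1)\quad\mbox{or}\quad\phi_\nu=f_\nu(t^1,t^2),
\end{equation}
where the $t^l$ belong to the appropriate critical prime. (If $\rho=0$, then
$k_\pp=\C$ and there is no contribution.)

Consider the system of equations for $z=(u,\phi_1,\ldots,\phi_s)$ that consists
of (\ref{transcendental}) together with generators for the ideal of polynomial
relations satisfied by $z$ over~$\C$. Evaluated at~$z$, its Jacobian matrix has
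entries in~$\F$. Let $\dot z$ be a vector in the kernel with $\dot y^j=0$ for
all~$j$. We claim that $\dot z=0$.

The linearised polynomial equations say that $\dot z=\delta z$ for some
derivation $\delta$ of~$\F$. The linearisations of (\ref{transcendental}) say
that $\delta$ annihilates the~$w_{\phi_\nu}$. Hence $\delta$ agrees on $u$ with
a vector field. This vector field annihilates the~$y^j$, and so $\dot u=0$. In
particular $\dot t^l=0$, whence $\dot\phi_\nu=0$, as claimed.

We may therefore select a square subsystem whose Jacobian determinant, with
respect to the variables other than the~$y^j$, is a non-zero element of~$\F$.
Outside a proper analytic subset, this exhibits $u$ as algebraic over
$f_1,\ldots,f_s$. The remaining assertions are contained in
Propositions~\ref{resolution} and~\ref{foliations}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{potential}]
Adding a constant to $V$ does not affect the maximal minors, so locally we may
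suppose that $V>0$. Then $\hat H=g^{ab}p_ap_b+Vp_0{}^2$ is a Riemannian metric
in three dimensions, as in~\cite{Eis1}, with Killing field
$Y=\partial/\partial x^0$. Since $p_0$ belongs to the system, $Y$ has constant
components in the coordinates of Proposition~\ref{HJ}. It therefore annihilates
the coefficients of the system, and $\F$ consists of functions on the surface.

If a function of two variables occurred in Theorem~\ref{main}, then the orbits
of $Y$ would be geodesics. This would make $|Y|^2=1/V$ constant. So only
functions of one variable occur. In the proof above we may complete the $y^j$
so that $Y$ annihilates the first two coordinates and is the third coordinate
vector field. The first two are then coordinates on the surface. The $g^{ab}$
are among the components of $\hat H$ and $V$ is a rational function of these
components.
\end{proof}

\section{Generic Killing tensors}
\begin{proof}[Proof of Theorem~\ref{pointwise}]
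In the coordinates of Proposition~\ref{HJ}, the coefficient of $p_c{}^{d_i}$ in
$F_i$ is constant. Regard $\{F_i,F_j\}=0$ as a first order quasilinear system
for the other coefficients. The kernel of its symbol at $(x,\xi)$, for
$\xi\neq0$, consists of tuples $\dot F$ of forms of degrees $d_i$ such that
$$(J\xi)_i\dot F_j=(J\xi)_j\dot F_i\quad\mbox{and}\quad\dot F(e_c)=0.$$
By~(\ref{codim_three}), the entries of $J\xi$ have no common factor. Hence
$\dot F=\lambda J\xi$ for a linear form~$\lambda$, and (\ref{gauge}) gives
$\lambda=0$. So the symbol is injective. Applying the adjoint of the operator
obtained by freezing the coefficients at $x$ gives a determined analytic system
of second order that is elliptic near~$x$. Smooth solutions of such systems are
analytic~\cite{Morrey}.

Condition (\ref{codim_three}) is Zariski open in the coefficients of~$F$,
because $\xi$ and $p$ may be taken in projective spaces and fibre dimension is
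semicontinuous. As it holds at~$x$, it holds over~$\F$. If $t\in k_\pp$ has
gradient~$\xi$, then the entries of $J\xi$ lie in a prime of height two. Hence
$\xi=0$ and $k_\pp=\C$. So no equations (\ref{transcendental}) are needed in
the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
Take the set of tuples for which (\ref{codim_three}) holds and $\det J$ is
irreducible. Both conditions are Zariski open. Let us check that each holds
somewhere.

For fixed $\xi\neq0$, the linear map $F\mapsto J\xi$ is onto the tuples of
forms of degrees $d_i-1\geq1$. Impose the vanishing of $n$ such forms one at a
time. If their common zero set has dimension at least $n-2$, then on at least
$n-2$ occasions the dimension does not drop. On each of these, the new form
vanishes on one of finitely many irreducible cones of dimension at least~$n-2$,
determined by the earlier forms, and this is at least $n-2$ linear conditions.
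So the tuples that violate (\ref{codim_three}) for this $\xi$ have codimension
at least $(n-2)^2$. Since $(n-2)^2>n-1$ for $n\geq4$, a general tuple satisfies
(\ref{codim_three}) for all~$\xi$.

For fixed $p\neq0$, the linear map $F\mapsto J(p)$ is onto all matrices. The
determinantal hypersurface is non-singular outside codimension four. By generic
smoothness, so is the scheme $\det J=0$ in $\C^n$ for general~$F$. A reducible
form is singular in codimension at most two, so $\det J$ is irreducible.

Now suppose that the value of an integrable system at $x$ lies in this set. The
proof of analyticity above did not require $x$ to be ordinary, so the system is
analytic on a connected neighbourhood on which both conditions hold. If it is
reduced there, then ordinary points are dense and Theorem~\ref{pointwise}
applies. If not, then $\det J$ divides all the maximal minors at each point. By
Cramer's rule, each column of $A$ is then $Jb$ for a column $b$ of linear
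forms. From (\ref{gauge}) we find that $A=0$, so all the $F_i$ have constant
coefficients.
\end{proof}

\section{Examples}
Functions of one variable cannot be avoided in Theorem~\ref{main}. A St\"ackel
system is defined, in its separating coordinates, by
$$\textstyle\sum_j\varphi_{ij}(x^i)F_j=p_i{}^2,$$
where the entries of the invertible matrix $(\varphi_{ij})$ are arbitrary
functions, subject only to $F_1$ being positive definite. Differentiating shows
that the critical set is the union of the $n$ cones
$$\textstyle p_i=\sum_j\varphi_{ij}'(x^i)F_j=0.$$
So the system is reduced unless some row of $(\varphi_{ij})$ is a multiple of a
constant row. For general $\varphi_{ij}$, these cones are quadrics tangent to
the coordinate hypersurfaces. Their total degree is $2n$, in agreement with
Proposition~\ref{resolution}. Totally geodesic foliations of codimension two
arise, for example, when $M$ has an integrable surface as a Riemannian factor.

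For a curved example satisfying the hypotheses of Theorem~\ref{pointwise}, take
the bi-invariant metric on ${\mathrm{SU}}(3)$, with the integrals of \cite{MF}
formed from both the left and the right momenta. Identify a complexified
cotangent space with ${\mathfrak{sl}}(3,\C)$. Up to constant factors, the eight
Killing tensors are
$$\tr p^2,\enskip\tr p^3,\quad\tr ap,\enskip\tr a^2p,\enskip\tr ap^2,\quad
\tr bp,\enskip\tr b^2p,\enskip\tr bp^2,$$
where $a$ has distinct eigenvalues and $b$ is its conjugate by the base point.
The first five have independent differentials when $p+\lambda a$ is regular for
all $\lambda\in\C$ (see~\cite{B}), and similarly with $b$ in place of~$a$. As
the irregular matrices have codimension three, these conditions hold outside
codimension two. The only relations between the differentials of the two
momenta at a regular point come from $\tr p^2$ and~$\tr p^3$, so the system is
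reduced.

Let us verify (\ref{codim_three}) at a general point, where neither the matrix
relating the eigenbases of $a$ and $b$ nor its inverse has a zero entry. The
set in question is empty unless $\xi$ has zero diagonal in both bases, so
suppose that it does. Then $\xi$ cannot have rank one. For, if
$\xi=v\otimes\beta$, then $v$ and $\beta$ have disjoint supports in each basis.
One of them is then an eigenvector or eigencovector of~$a$, and so has full
support in the eigenbasis of~$b$, which is a contradiction. The remaining
equations are
$$\tr\xi p=\tr(a\xi+\xi a)p=\tr(b\xi+\xi b)p=0\quad\mbox{and}\quad
\tr\xi p^2=0.$$
At least two of the linear equations are independent. Otherwise, in each basis,
$\xi$ would be supported on one pair of entries $ij$ and~$ji$, and its kernel
would be an eigenline of both $a$ and~$b$. The quadratic form $\tr\xi p^2$ has
rank at least six. This is a direct check when $\xi$ is
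${\mathrm{diag}}(1,1,-2)$ or regular nilpotent, and every trace-free matrix of
rank at least two degenerates to one of these under conjugation and scaling.
Such a form cannot vanish on a subspace of codimension two, and
(\ref{codim_three}) follows. The hypotheses of Theorem~\ref{pointwise} are open
conditions on the $1$-jet of~$F$. So every smooth integrable system with these
ranks, whose $1$-jet at one point is close enough to this one, is algebraic
near almost all neighbouring points.

Two questions are left open. I do not know whether Theorem~\ref{main} holds for
systems that are not reduced. Nor do I know whether a foliation that really
does carry a transcendental function must come from a partial separation of
variables.

\end{document}
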